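\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\textbf{I}}
\newcommand{\II}{\textbf{II}}
\newcommand{\W}{\textbf{W}}
\newcommand{\Op}{\textbf{O}}

\begin{document}

\title{A short proof of the adversarial Ramsey principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Rosendal, de Rancourt showed that Borel sets are adversarially Ramsey in every Gowers space. We give a simpler proof of this theorem. As in the original one, Borel determinacy provides a strategy in an auxiliary game, but the nested diagonalizations that extract a subspace from this strategy are replaced by the choice of one maximal subtree. The argument also removes a hypothesis from the version of the theorem under $AD_\R$.
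\end{abstract}

\section{Introduction}\label{secintro}

The goal of this note is to give a short proof of the \emph{adversarial Ramsey principle} for Borel sets, in the full generality in which de Rancourt \cite{deRancourt} established it. We first recall where this principle comes from and how it was proved.

\smallskip

By the theorem of Mathias \cite{Mathias} and Silver \cite{Silver}, an analytic family of infinite sets of integers contains either all the infinite subsets of some infinite set, or none of them. The literal analogue for sequences of vectors fails, already for colorings of single vectors. Gowers \cite{Gowers} found a substitute in Banach spaces, where one side of the dichotomy is a winning strategy in a game, and Rosendal \cite{RosendalExact} gave an exact form of it in countable vector spaces.

\smallskip

Building on \cite{Pelczar, FerencziRosendal}, Rosendal also studied games in which each player in turn picks a vector in the subspace named by the other, and then names a new subspace. A set of sequences is \emph{adversarially Ramsey} if, after passing to a subspace, one of the players can win while naming only subspaces of finite codimension, against an opponent who may name any infinite-dimensional block subspace. Rosendal proved that $\boldsymbol{\Sigma}^0_3$ and $\boldsymbol{\Pi}^0_3$ sets have this property and asked about Borel sets \cite{RosendalAdv}. De Rancourt answered the question in an axiomatic setting, that of \emph{Gowers spaces}, whose definition is recalled in section \ref{secspaces}.

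\begin{thm}[de Rancourt {\cite[Theorem 2.4]{deRancourt}}]\label{main}
In any Gowers space, all Borel sets of infinite sequences of points are adversarially Ramsey.
\end{thm}

The proof in \cite{deRancourt} has two steps. First, Martin's Borel determinacy theorem gives a winning strategy in an auxiliary game with decreasing subspaces, modelled on a game of Kastanas \cite{Kastanas}. An input of this strength is unavoidable, since Theorem \ref{main} for a space with a single subspace is Borel determinacy on a countable set. Second, this strategy is transferred to an adversarial game below a suitable subspace $q$, and this is where the work lies. A diagonalization lemma is proved for countable sets of partial plays. It is applied infinitely many times, to build such sets rank by rank together with a sequence of subspaces, and a further diagonalization of that sequence yields $q$. Games of Kastanas' type have since been studied in other abstract settings \cite{CanoDiPrisco, Yung}, but we know of no other proof of Theorem \ref{main}.

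\smallskip

We keep the first step, with a more permissive game, and replace the construction in the second by the following observation. In the tree of partial plays that follow the strategy, take a maximal subtree in which siblings carry different points and the last subspaces are pairwise comparable for almost inclusion. The first condition makes the subtree countable, so by the second these subspaces have a lower bound $q$. By maximality, any such $q$ works.

\smallskip

Several ingredients are borrowed. The overall plan is de Rancourt's, and so is the device of exchanging a partial play for a stored one with the same points. Storing one partial play for each finite sequence of points also occurs in \cite[Section 4]{RosendalAdv}, and the word \emph{state} comes from \cite{FerencziRosendal}. Maximal families of partial plays are classical for the Banach--Mazur game \cite{Oxtoby}, where the last moves are taken pairwise disjoint. Our contribution is to see that a maximal family with pairwise \emph{comparable} last moves does the whole construction at once.

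\smallskip

The note has three further sections. Section \ref{secspaces} contains the definitions and reduces Theorem \ref{main} to a statement about transferring strategies, which is proved in section \ref{secproof}. Martin's theorem is the only result used there without proof. Section \ref{secchoice}, which is not needed for Theorem \ref{main}, draws a consequence under $AD_\R$.

\section{Gowers spaces and their games}\label{secspaces}

In this section, we recall the setting of \cite{deRancourt} and introduce our auxiliary game. Until section \ref{secchoice}, we work in $ZFC$.

\begin{defin}
A \emph{Gowers space} $(P, X, \leqslant, \leqslant^*, \vartriangleleft)$ consists of a nonempty set $P$ of \emph{subspaces}, a nonempty and at most countable set $X$ of \emph{points}, two quasiorders $\leqslant$ and $\leqslant^*$ on $P$, and a relation $\vartriangleleft$ between nonempty finite sequences of points and subspaces. Writing $r \lessapprox p$ for ``$r \leqslant p$ and $p \leqslant^* r$'', we require that:
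\begin{enumerate}
\item $p \leqslant q$ implies $p \leqslant^* q$;
\item whenever $p \leqslant^* q$, some $r \lessapprox p$ satisfies $r \leqslant q$;
\item each $\leqslant$-decreasing sequence $(p_n)_{n \in \omega}$ has a $\leqslant^*$-lower bound;
\item given $s \in X^{<\omega}$ and $p \in P$, some $x \in X$ satisfies $s^\frown x \vartriangleleft p$;
\item $s \vartriangleleft p$ and $p \leqslant q$ together imply $s \vartriangleleft q$.
\end{enumerate}
\end{defin}

In Rosendal's setting, the points are the nonzero vectors, $P$ is the set of block subspaces, $\leqslant$ is inclusion, $\leqslant^*$ is inclusion up to finitely many terms of the block basis, and $s \vartriangleleft p$ says that the last term of $s$ lies in $p$. From now on, an arbitrary Gowers space is fixed. We give $X^\omega$ the product of the discrete topologies, and we use axiom 1 without mention.

\smallskip

All our games have the same pattern. Player \II{} opens with a subspace, after which the players take turns choosing a point and a subspace:

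\smallskip

\begin{tabular}{ccccccc}
\I & & $z_0, r_1$ & & $z_2, r_3$ & & $\ldots$ \\
\II & $r_0$ & & $z_1, r_2$ & & $z_3, r_4$ & $\ldots$
\end{tabular}

\smallskip

\noindent The points must satisfy $(z_0, \ldots, z_n) \vartriangleleft r_n$ for all $n$, and the \emph{outcome} is $(z_n)_{n \in \omega}$. A strategy \emph{reaches} a set $\Y \subseteq X^\omega$ if all plays that follow it have their outcome in $\Y$. The games differ only in the subspaces that they allow.

\begin{defin}
Let $q \in P$. In the game $A_q$, the subspaces of \I{} must be $\lessapprox q$ and those of \II{} must be $\leqslant q$. In the game $B_q$, the subspaces of \II{} must be $\lessapprox q$ and those of \I{} must be $\leqslant q$.

A set $\X \subseteq X^\omega$ is \emph{adversarially Ramsey} when each $p \in P$ admits some $q \leqslant p$ for which \I{} has a strategy reaching $\X$ in $A_q$, or \II{} has a strategy reaching $\X^c$ in $B_q$.
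\end{defin}

The auxiliary game $K_p$ of \cite{deRancourt} requires that $p \geqslant r_0 \geqslant r_1 \geqslant \ldots$ We relax this rule, so that the moves of an opponent can be copied into the auxiliary game unchanged.

\begin{defin}
Let $p \in P$. In the game $K^*_p$, the subspaces must satisfy $r_0 \leqslant^* p$ and $r_{n+1} \leqslant^* r_n$ for all $n$.
\end{defin}

\begin{prop}\label{transfer}
Let $p \in P$ and $\Y \subseteq X^\omega$. If \I{} (resp.\ \II{}) has a strategy reaching $\Y$ in $K^*_p$, then for some $q \leqslant p$, the same player has a strategy reaching $\Y$ in $A_q$ (resp.\ $B_q$).
\end{prop}

We combine this proposition with the following result; see \cite{Martin} or \cite[Theorem 20.5]{Kechris}.

\begin{thm}[Martin]\label{martin}
Let $M$ be any set, with the discrete topology, and let $T \subseteq M^{<\omega}$ be a nonempty tree without terminal nodes. Let $\mathcal{B}$ be a Borel subset of the space $[T] \subseteq M^\omega$ of its branches. When two players alternately choose the terms of a branch of $T$, either the first has a strategy putting this branch in $\mathcal{B}$, or the second has a strategy keeping it out of $\mathcal{B}$.
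\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{transfer}]
Let $\X \subseteq X^\omega$ be Borel and $p \in P$. Each finite play of $K^*_p$ can be continued: \II{} can open with $p$, and afterwards one can choose a point by axiom 4 and repeat the last subspace. The outcome depends continuously on the play. So by Theorem \ref{martin}, in $K^*_p$, either \I{} has a strategy reaching $\X$ or \II{} has one reaching $\X^c$. Apply Proposition \ref{transfer} with $\Y = \X$ or $\Y = \X^c$ accordingly.
\end{proof}

\section{Thin trees and the transfer of strategies}\label{secproof}

In this section, we prove Proposition \ref{transfer}, for both players at once. Let \W{} be the player who has a strategy reaching $\Y$ in $K^*_p$, let $\sigma$ be such a strategy, and let \Op{} be the opponent.

\smallskip

A \emph{state} is a finite play of $K^*_p$ in which \W{} has followed $\sigma$ and \Op{} is to move. The states form a tree. Its root is the empty play if \W{} is \I{}, and consists of the opening move given by $\sigma$ if \W{} is \II{}. The \emph{children} of a state are obtained by appending a legal move of \Op{} and the answer of $\sigma$. For a state $t$, let $\pi(t) \in X^{<\omega}$ be its sequence of points and $\ell(t)$ its last subspace, with $\ell(\varnothing) = p$. Note that $\ell(t) \leqslant^* p$.

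\smallskip

We begin by restating axiom 3 for chains.

\begin{lem}\label{chain}
Let $C \subseteq P$ be a countable $\leqslant^*$-chain containing $p$. Then $C$ has a $\leqslant^*$-lower bound $q \leqslant p$.
\end{lem}

\begin{proof}
Write $C = \{c_n \mid n \in \omega\}$ with $c_0 = p$, and let $m_n$ be $\leqslant^*$-least among $c_0, \ldots, c_n$. Put $p_0 = p$. Given $p_n \lessapprox m_n$, we have $m_{n+1} \leqslant^* m_n \leqslant^* p_n$, so axiom 2 gives $p_{n+1} \lessapprox m_{n+1}$ with $p_{n+1} \leqslant p_n$. By axiom 3, the $p_n$'s have a $\leqslant^*$-lower bound $r$, which is then a $\leqslant^*$-lower bound of $C$. By axiom 2, take $q$ with $q \leqslant r$ and $q \leqslant p$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{key}
There are $q \leqslant p$ and a countable set $S$ of states, containing the root, such that for every $t \in S$:
\begin{enumerate}
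\item[(i)] $q \leqslant^* \ell(t)$;
\item[(ii)] if $t'$ is a child of $t$ and $\ell(t') \leqslant^* q$, then $t$ has a unique child $t'' \in S$ with $\pi(t'') = \pi(t')$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a set $S$ of states a \emph{thin tree} if it contains the root, is closed under taking parents, and satisfies:
\begin{enumerate}
\item[(a)] $\pi(t) \neq \pi(t')$ whenever $t, t' \in S$ are distinct children of the same state;
\item[(b)] $\ell(t)$ and $\ell(t')$ are $\leqslant^*$-comparable for all $t, t' \in S$.
\end{enumerate}
The root alone forms a thin tree, and the union of a nonempty chain of thin trees is a thin tree. By Zorn's lemma, there is a maximal thin tree $S$.

By (a), each state has at most countably many children in $S$, so $S$ is countable. By (b), Lemma \ref{chain} applies to $\{p\} \cup \{\ell(t) \mid t \in S\}$, and gives $q \leqslant p$ satisfying (i).

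Let $t$ and $t'$ be as in (ii). Since $\ell(t') \leqslant^* q$, it follows from (i) that $S \cup \{t'\}$ satisfies (b). If there were no $t''$ as required, then $S \cup \{t'\}$ would also satisfy (a), and would be a thin tree strictly larger than $S$. So $t''$ exists, and it is unique by (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Take $q$ and $S$ from Lemma \ref{key}. For each $t \in S$, use (i) and axiom 2 to fix $v_t \lessapprox q$ with $v_t \leqslant \ell(t)$. Let $H$ be the game $A_q$ if \W{} is \I{}, and $B_q$ if \W{} is \II{}. In both cases, the subspaces of \W{} must be $\lessapprox q$ and those of \Op{} must be $\leqslant q$.

Player \W{} plays $H$ so that, whenever \Op{} is to move, there is a current state $t \in S$ with the following property:
\begin{center}
the points played so far form $\pi(t)$, and the last subspace played, if any, is $v_t$.
\end{center}
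The first current state $t$ is the root; if \W{} is \II{}, she opens with $v_t$.

Suppose that the current state is $t$ and that \Op{} plays $(x, u)$ in $H$, or just $u$ if this is the opening move. The same move is legal after $t$ in $K^*_p$. Indeed, $u \leqslant q \leqslant^* \ell(t)$; and if a point $x$ is played, then $\pi(t)^\frown x \vartriangleleft v_t \leqslant \ell(t)$, so axiom 5 applies. Let $(y, w)$ be the answer of $\sigma$, and let $t'$ be the resulting child of $t$. By the rules of $K^*_p$,
\[
\pi(t') \vartriangleleft u \qquad \text{and} \qquad \ell(t') = w \leqslant^* u \leqslant q.
\]
By (ii), $t$ has a unique child $t'' \in S$ with $\pi(t'') = \pi(t')$. Player \W{} answers $(y, v_{t''})$ in $H$, which is legal because $\pi(t') \vartriangleleft u$ and $v_{t''} \lessapprox q$. The current state becomes $t''$, and the displayed property is preserved.

Each current state is a child of the previous one, so their union is an infinite play of $K^*_p$ that follows $\sigma$. Its outcome lies in $\Y$, and it is also the outcome of the play of $H$.
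\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The same proof works for the original game $K_p$, with one change: before submitting the move of \Op{} to $\sigma$, replace $u$ by some $u'$ with $u' \leqslant u$ and $u' \leqslant \ell(t)$, given by axiom 2. Then $\ell(t') \leqslant u' \leqslant q$ and $\pi(t') \vartriangleleft u' \leqslant u$, which is all that the rest of the argument needs. We thus recover \cite[Proposition 2.6]{deRancourt}, from which the adversarial Ramsey property for classes larger than the Borel sets is derived in that paper.
\end{rem}

\section{Removing the effectiveness hypothesis}\label{secchoice}

In this section, we look at how much choice was used. The transfer of strategies is obtained in $ZF + DC$ in \cite{deRancourt} for \emph{effective} Gowers spaces, those in which the subspace $r$ of axiom 2 is given by a function of $(p, q)$. Since we never modify the moves of \Op{}, we invoke that axiom only countably many times, and no such function is needed.

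\begin{prop}\label{dc}
Proposition \ref{transfer} holds in $ZF + DC$, for every Gowers space.
\end{prop}

\begin{proof}
Lemma \ref{chain} uses only $DC$. Given a countable $S$, the choice of the $v_t$'s is a countable choice, and the strategy of \W{} is then explicitly defined. It remains to replace Zorn's lemma. The proof of Lemma \ref{key} only needs a countable thin tree $S$ to which no single state can be added without destroying thinness.

List $X^{<\omega}$ without repetition as $(s_n)_{n \in \omega}$, each sequence coming after its proper initial segments; thus $s_0 = \varnothing$. Start with the root. At step $n \geqslant 1$, add one state $t$ with $\pi(t) = s_n$, if this can be done so as to keep a thin tree. This construction uses only $DC$. The resulting set $S$ is a thin tree on which $\pi$ is injective, so it is countable.

Suppose that $t'$ is a child of some $t \in S$ and that $S \cup \{t'\}$ is thin, and let $s_n = \pi(t')$. The state $t$ was present before step $n$, so $t'$ could have been added at that step. Hence some $t'' \in S$ satisfies $\pi(t'') = s_n$. The parent of $t''$ has the same points as $t$, so it equals $t$. By (a), $t' = t'' \in S$.
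\end{proof}

We obtain \cite[Corollary 2.10]{deRancourt} without its effectiveness assumption. Here, $AD_\R$ asserts the determinacy of all games of length $\omega$ with real moves.

\begin{cor}[$ZF + DC + AD_\R$]
If the set of subspaces of a Gowers space is contained in a Polish space, then all subsets of $X^\omega$ are adversarially Ramsey.
\end{cor}

\begin{proof}
Let $\X \subseteq X^\omega$ and $p \in P$. The set $P \cup (X \times P)$ of moves of $K^*_p$ injects into $\R$. We may therefore regard $K^*_p$ as a game on reals in which the first player to make an illegal move loses. By $AD_\R$, either \I{} has a strategy reaching $\X$ in $K^*_p$, or \II{} has one reaching $\X^c$. We conclude by Proposition \ref{dc}.
\end{proof}

\end{document}
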